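\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\title[Order units for universal non-lattices]{Powers of the Laplacian as order units for universal non-lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{corA}{Corollary}
\renewcommand{\thecorA}{\Alph{corA}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ga}{\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cst}{\mathrm{C}^*}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
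\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\begin{abstract}
For a finitely generated rng $\cR$ (a ring that need not have an identity), the group $\EL_n(\cR)$ may have infinite nilpotent quotients and thus fail Kazhdan's property (T). Ozawa found a substitute, an inequality for the square of the Laplacian, for commutative $\cR$ and large $n$. He conjectured that it holds for all $n\geq3$. We prove the conjecture in a stronger form. For every finitely generated rng, commutative or not, every $n\geq3$, and every $l$, the $l$-th power of the Laplacian is an order unit for the $2l$-th power of the augmentation ideal, in the order of the full group $\cst$-algebra. Equivalently, the Riesz transforms of all orders are bounded uniformly over all unitary representations.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about what survives of Kazhdan's property (T) when a group has infinite nilpotent quotients. Let $\Ga$ be a group generated by a finite symmetric subset $S$, and let $I^l[\Ga]\subset\IR[\Ga]$ be the $l$-th power of the augmentation ideal. Put
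\[
E(g):=(1-g)^*(1-g)\quad\mbox{and}\quad \Delta:=\frac12\sum_{s\in S}E(s).
\]
We write $\xi\ll\eta$ if $\xi\le C\eta$ holds in the full group $\cst$-algebra for some $C>0$. In this notation, property (T) is the relation $\Delta\ll\Delta^2$. For $n\geq3$ and every finitely generated unital ring $\cR$, it holds for the group $\EL_n(\cR)$ generated by the elementary matrices $e_{i,j}(r)$. This is due to Shalom and Vaserstein (see \cite{shalom:icm}) in the commutative case and to Ershov and Jaikin-Zapirain (\cite{ej}) in general. For rngs it fails, because the quotients $\EL_n(\cR/\cR^k)$ are nilpotent.

Ozawa (\cite{oz}) found a substitute for the \emph{universal non-lattices}, where $\cR$ is the commutative rng of integer polynomials in $t_1,\ldots,t_d$ without constant term. For
\[
\Delta_n:=\sum_{i\neq j}\sum_{r}E(e_{i,j}(t_r))\quad\mbox{and}\quad
\Delta_n^{(2)}:=\sum_{i\neq j}\sum_{r,s}E(e_{i,j}(t_rt_s)),
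\]
he proved $\Delta_n^2\geq n\ve\Delta_n^{(2)}$ for all $n\geq n_0$, where $n_0$ and $\ve>0$ depend on $d$. He conjectured that $n_0=3$ will do. The inequality concerns the particular elements $1-e_{i,j}(t_rt_s)$ of $I^2[\Ga]$. We prove the corresponding inequality for every element of every augmentation power, for all $n\geq3$, and without commutativity.

\begin{mainthm}
Let $\cR$ be a finitely generated associative rng and let $n\geq3$. Let $\Delta$ be the Laplacian of $\Ga=\EL_n(\cR)$ with respect to any finite symmetric generating subset. Then, for every $l\geq1$ and every $\xi\in I^l[\Ga]$, one has
\[
\xi^*\xi\ll\Delta^l .
\]
\end{mainthm}

By polarization, $\zeta\ll\Delta^l$ for every selfadjoint $\zeta\in I^{2l}[\Ga]$. Order units for $I^{2l}[\Ga]$ that work for all groups are given in \cite{oz} for $l=2$ and by Mizerka and Nowak (\cite{mn}) for every $l$. For $\EL_n(\cR)$ they are therefore equivalent, in the $\cst$-order, to the powers of $\Delta$. More concretely, a unit vector in the spectral subspace $\{\Delta\le\mu^2\}$ is moved only $O(\mu^l)$ by a commutator of length $l$. The conclusion of Main Theorem is trivial for Kazhdan groups. For nilpotent groups it is a statement about Riesz transforms on $\ell_2(\Ga)$, for which see \cite{alex,dungey}.

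\begin{corA}\label{cor:oz}
Let $n\geq3$ and let $\cR$ be any rng generated by $t_1,\ldots,t_d$. Then $\Delta_n^2\geq\ve\Delta_n^{(2)}$ for some $\ve>0$ that depends only on $n$ and $d$. In particular, the main theorem of \cite{oz} holds with $n_0=3$. Moreover, every harmonic $1$-cocycle on $\EL_n(\cR)$ is an additive homomorphism.
\end{corA}

The last assertion is Shalom's property $\mathrm{H}_{\mathrm{T}}$ (\cite{shalom:hfd}), which is also conjectured in \cite{oz}. It is strictly weaker than the case $l=2$ of Main Theorem; see Section~\ref{sec:postlude}.

The first step of the proof has a by-product of its own. We consider the Kazhdan constant with respect to $\{e_{i,j}(\pm t_r)\}$. This generating subset need not contain $e_{i,j}(1)$, even when the ring is unital.

\begin{corA}\label{cor:tau}
For $n\geq3$ and $d\geq1$, there is $C>0$ with the following property. Let $\cS\neq0$ be generated as a rng by $t_1,\ldots,t_d$, and let $\kappa$ be the Kazhdan constant of $\EL_n(\cS)$.
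\begin{enumerate}
\item If $\cS$ is finite and $\cS=\cS^2$, then $\kappa\geq1/C$.
\item Suppose $\cS$ is commutative and unital. Let $\rho\in(0,\infty]$ be the infimum of $\max_r|\vp(t_r)|$ over the unital homomorphisms $\vp\colon\cS\to\IC$. Then
\[
C^{-1}\min\{1,\rho\}\le\kappa\le C\min\{1,\rho\}.
\]
\end{enumerate}
\end{corA}

For commutative $\cS$ and large $n$, part (1) is the property $(\tau)$ theorem of \cite{oz}. It now covers, for example, $\SL_3(\IZ/q\IZ)$ with the generators $e_{i,j}(\pm p)$ for all coprime $p$ and $q$. Part (2) says that only $\SL_n(\IC)$ can make the Kazhdan constant small.

The method of \cite{oz}, like those of Kaluba--Kielak--Nowak (\cite{kkn}) and Sauer--Schesler (\cite{ss}), draws its positivity from generators with disjoint indices. For $n=3$ there are none, and we proceed in four steps.
\begin{itemize}
\item An almost invariant vector is close to a vector that is twice differentiable along all root subgroups at once (Sections~\ref{sec:prelude} and~\ref{sec:heisenberg}).
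\item The latter vector is Lipschitz for all long commutators (Section~\ref{sec:comm}).
\item This regularity passes, with a bounded loss in the exponent, to the spectral subspaces of $\Delta$ (Section~\ref{sec:agmon}).
\item The loss is removed by convexity along the lower central series and by the dilations $t_r\mapsto Kt_r$ (Section~\ref{sec:aug}).
\end{itemize}

Several ingredients are borrowed. The expansion $(\heartsuit)$ below is that of \cite{kkn,oz}, and our use of it is a soft version of the argument with projections in \cite{ej}. Proposition~\ref{prop:pingpong} adapts the proofs of relative property (T) by Burger, Shalom, and Kassabov (\cite{burger,shalom:bg,kassabov}). The matrix identities in Section~\ref{sec:comm} are those of Tits and of Vavilov--Zhang (see \cite{vz}). The weighted estimates are modeled on those of Davies (\cite{davies}) and Agmon (\cite{agmon}) for elliptic operators, and Proposition~\ref{prop:ord} is in the spirit of Kohn's proof of hypoellipticity (\cite{kohn}).

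\section{Preliminary}\label{sec:prelim}

We allow repetitions in $S$. We write $\bar g:=1-g$, ${}^gh:=ghg^{-1}$, and $[g,h]:=ghg^{-1}h^{-1}$. The lower central series is $\Ga=\Ga_1\supset\Ga_2\supset\cdots$. Unitary representations are omitted from the notation, and \emph{all estimates are uniform in the representation}.

Put $D:=\Delta^{1/2}$, and let $\IP_\mu$ be the spectral projection of $D$ for $[0,\mu]$. Other spectral projections are written $\IP_{X>\tau}$, etc. The function $g\mapsto\|\bar gv\|$ is subadditive. Hence $\|\xi v\|\le C_\xi\|Dv\|$ for every $\xi\in I[\Ga]$.

For a bounded positive operator $H$, one has
\begin{equation}\label{eq:var}
\ip{H(1+H)^{-1}v,v}=\min_u\bigl(\|v-u\|^2+\ip{Hu,u}\bigr).
\end{equation}
The minimum is attained at $u=(1+H)^{-1}v$, and it equals $\ip{(H^2+H)u,u}$. In particular, $H\mapsto H(1+H)^{-1}$ preserves the order.

We need one result from the literature. It is deduced in \cite[Section 4]{oz} from the estimate of Boca and Zaharescu (\cite{bz}) for the almost Mathieu operators.

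\begin{thm}\label{thm:bz}
If $x$ and $y$ are unitaries and $z=[x,y]$ commutes with both, then $E(z)\le4(E(x)+E(y))^2$.
\end{thm}

\section{Proof of Main Theorem, Prelude}\label{sec:prelude}

It suffices to treat the free associative rng $\cR$ on the letters $t_1,\ldots,t_d$. Indeed, a generating subset of a quotient of $\Ga=\EL_n(\cR)$ can be lifted, symmetrized, and enlarged by finitely many elements of the kernel so that it generates $\Ga$. The resulting Laplacian maps to twice the given one.

So $\cR$ has the non-empty words $w$ as a basis, and we write $|w|$ for the length. The relation $[e_{i,j}(r),e_{j,k}(r')]=e_{i,k}(rr')$ shows that $S_0:=\{e_{i,j}(\pm t_r)\}$ generates $\Ga$. Through Section~\ref{sec:agmon}, the letter $C$ denotes varying constants that depend only on $n$, $d$, and $S$.

Let $\widehat\cR:=\mathrm{Hom}(\cR,\IR/\IZ)$, and let $\nu_v^{i,j}$ be the spectral measure on $\widehat\cR$ of a vector $v$ for the subgroup $e_{i,j}(\cR)$. For $\theta\in\IR/\IZ$, let $|\theta|$ be its distance to $0$, and put $\ve(\theta):=|1-e^{2\pi\imath\theta}|$. Thus $4|\theta|\le\ve(\theta)\le2\pi|\theta|$.

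Suppose that, for each $i\neq j$, a bounded positive operator $a_{i,j}$ is given in the von Neumann algebra of $e_{i,j}(\cR)$. Expand the square of $\sum_{i<j}(a_{i,j}+a_{j,i})$. The terms coming from equal or disjoint pairs of indices are positive. Discarding them and relabeling the rest, one obtains
\[\tag{$\heartsuit$}
\Bigl(\sum_{i\neq j}a_{i,j}\Bigr)^2\geq\sum_{i,j,k\ \mathrm{distinct}}
\bigl(a_{i,j}a_{j,k}+a_{j,k}a_{i,j}+(a_{i,j}+a_{j,k})a_{i,k}\bigr).
\]
Each summand involves three root subgroups, and $e_{i,k}(\cR)$ is central in the group they generate. By disintegration, we may estimate a summand under the assumption that $e_{i,k}(\cR)$ acts by a character.

To compare such sums with $\Delta$, we use the following replacement for relative property (T). Put
\[
U_K:=\{\chi\in\widehat\cR : |\chi(w)|\le K^{-|w|}\mbox{ for all words }w\}.
\]

\begin{prop}\label{prop:pingpong}
For every integer $K\geq32$ and every vector $v$, one has $\nu_v^{i,j}(\widehat\cR\setminus U_K)\le CK^2\|Dv\|^2$.
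\end{prop}
\begin{proof}
For $|w|\le4$ and $0\le k\le4K^{|w|}$, the element $e_{i,j}(kw)$ has word length at most $CK$. To see this, expand $k$ in base $K$ and write each term as an iterated commutator. So these elements move $v$ by at most $\delta:=CK\|Dv\|$.

We may take $(i,j)=(1,3)$. Let $\nu$ be the spectral measure of $v$ for the abelian group $e_{1,3}(\cR)e_{2,3}(\cR)$. It is a measure on pairs $(\chi_1,\chi_2)$. Let $\val\chi$ be the least length of a word with $|\chi(w)|>K^{-|w|}$, or $\infty$ if there is none, and put $m_i:=\val\chi_i$. If $|\theta|>1/M$, then the average of $\ve(k\theta)^2$ over $0\le k<M$ is at least $1$. Hence
\[
\nu(\min\{m_1,m_2\}\le4)\le C\delta^2.
\]

Fix $\chi_1$ with $5\le m:=m_1<\infty$. Take the lexicographically first word $tt'w$ of length $m$ such that $\theta:=|\chi_1(tt'w)|>K^{-m}$, where $t$ and $t'$ are letters. Put $k:=1$ if $\theta>2K^{1-m}$, and $k:=2K$ otherwise. Put $k':=1$ if $\theta>4K^{2-m}$, and $k':=4K^2$ otherwise. In all cases $k\theta$ and $k'\theta$ are at most $1/2$. So the characters $\vp:=\chi_1(kt\,\cdot\,)$ and $\vp':=\chi_1(k'tt'\,\cdot\,)$ satisfy
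\[
|\vp(t'w)|>2K^{1-m},\qquad|\vp'(w)|>4K^{2-m},\qquad|\vp(w)|\le2K^{2-m}.
\]
The last inequality holds because $|tw|<m$. It follows that $V:=\{\chi:\val\chi\geq m\}$, $V+\vp$, and $V+\vp'$ are pairwise disjoint.

Conjugation by $e_{1,2}(r)$ acts on pairs by $(\chi_1,\chi_2)\mapsto(\chi_1,\chi_2\pm\chi_1(r\,\cdot\,))$. Divide $\Omega_1:=\{5\le m_1\le m_2,\ m_1<\infty\}$ into at most $4d^2$ pieces according to $(t,t',k,k')$. Each piece $F$ has two translates $gF$, by $e_{1,2}(\pm kt)$ and $e_{1,2}(\pm k'tt')$. Since $(t,t',k,k')$ depends only on $\chi_1$, all these translates are pairwise disjoint subsets of $\{m_2<m_1\}$. Moreover $\nu(F)^{1/2}\le\nu(gF)^{1/2}+\delta$, and so $\nu(F)\le\frac43\nu(gF)+4\delta^2$. Therefore
\[
2\nu(\Omega_1)\le\tfrac43\nu(m_2<m_1)+C\delta^2.
\]
Adding the symmetric inequality, we see that $\Omega:=\{\min\{m_1,m_2\}<\infty\}$ satisfies $\nu(\Omega)\le\frac23\nu(\Omega)+C\delta^2$.
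\end{proof}

\section{The Heisenberg group and truncated Laplacians}\label{sec:heisenberg}

In this section $K$ is an integer, large in terms of $d$. Put
\[
G:=(\log K)^{5/4},\quad\Lambda_0:=(\log K)^{3/2},\quad L:=\lfloor KG^{-1/4}\rfloor,\quad c_w:=K^{|w|}/|w|.
\]
We measure the size of a character by the function $A\colon\widehat\cR\to[0,\infty]$,
\[
A(\chi):=\frac GL\sum_{|t|=1}\sum_{m=1}^L\ve(\chi(mt))^4+\sum_{|w|\geq2}c_w^4\,\ve(\chi(w))^4
=:\sum_rp_r\,\ve(\chi(r))^4 .
\]
Here $r$ runs over the elements $mt$ and the words of length at least $2$. The function $A^{1/4}$ is subadditive, and the letters contribute at most $16dG$ to $A$. Put $A^+(\chi):=\sum_{|w|\geq1}c_w^4\ve(\chi(w))^4$. Then $A\le A^+$, because $\ve(m\theta)\le m\ve(\theta)$. Conversely, the average of $\ve(m\theta)^4$ over $1\le m\le L$ is at least $C^{-1}\min\{1,L|\theta|\}^4$. Hence
\begin{equation}\label{eq:Aplus}
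A(\chi)\le G/C\quad\mbox{implies}\quad A^+(\chi)\le CA(\chi).
\end{equation}
For $\Lambda\geq\Lambda_0$, we truncate $A$ by means of $f_\Lambda(x):=\Lambda(1-e^{-x/\Lambda})$. Note that
\begin{equation}\label{eq:f}
\frac{x}{1+x/\Lambda}\le f_\Lambda(x)\le\min\{x,\Lambda\}
\quad\mbox{and}\quad
0\le f_{2\Lambda}-f_\Lambda\le f_\Lambda^2/\Lambda .
\end{equation}

We now consider one summand of $(\heartsuit)$. Thus $x_r:=e_{1,2}(r)$ and $y_r:=e_{2,3}(r)$ are unitaries, and $e_{1,3}(\cR)$ acts by a fixed character $\chi$. Conjugation by $y_r$ translates the spectral measure of the $x$'s by $\pm\chi_r$, where $\chi_r:=\chi(\,\cdot\,r)$. Let $A_x$ and $A_y$ be the function $A$ applied to the $x$'s and to the $y$'s. Put
\[
\gamma:=A(\chi),\quad a:=f_\Lambda(A_x),\quad b:=f_\Lambda(A_y),\quad c:=f_\Lambda(\gamma).
\]
Our aim is a lower bound for $T:=ab+ba+c(a+b)$. We start with an uncertainty principle. For a large constant $N$, depending only on $d$, put
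\[
\tau=\tau_\Lambda:=\begin{cases}\min\{\Lambda^{1/3},G/N\}&\mbox{if }\Lambda\le K^N,\\ \Lambda^{1/N}&\mbox{if }\Lambda>K^N.\end{cases}
\]

\begin{lem}\label{lem:uncertainty}
If $\gamma\geq\Lambda^{9/10}$, then no unit vector $\psi$ satisfies both $\|\IP_{A_x>\tau}\psi\|\le1/100$ and $\|\IP_{A_y>\tau}\psi\|\le1/100$.
\end{lem}
\begin{proof}
Suppose $\psi$ does. Call $r\in\cR$ \emph{small} if $\ve(\chi'(r))\le1/10$ whenever $A(\chi')\le\tau$. For such $r$ one has $\|\psi-y_r\psi\|<1/8$. So the projection $\IP_{A_x\le\tau}$ is not orthogonal to its conjugate by $y_r$, and the set $\{A\le\tau\}$ meets its translate by $\chi_r$. Hence
\[
A(\chi_r)\le16\tau\quad\mbox{for every small }r.
\]
Let $\gamma'$ be the contribution to $\gamma$ of the words of length at least $2$. We will show $\gamma'\le C\Lambda^{2/3}$. Since $\gamma\le16dG+\gamma'$ and $G\le\Lambda^{5/6}$, this is a contradiction.

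Suppose $\Lambda\le K^N$. By \eqref{eq:Aplus}, the element $mt$ is small for every letter $t$ and every $m\le m_0:=\lfloor K/(C\tau^{1/4})\rfloor$. By \eqref{eq:Aplus} again, $A^+(\chi_{mt})\le C\tau$. In particular, $\ve(m\chi(ut))<1$ for every word $u$ and all $m\le m_0$. This forces $|m_0\chi(ut)|=m_0|\chi(ut)|$. Since $c_{ut}\le Kc_u$, we obtain
\[
\gamma'\le C(K/m_0)^4\sum_tA^+(\chi_{m_0t})\le C\tau^2\le C\Lambda^{2/3}.
\]

Suppose $\Lambda>K^N$, so that $\tau>K$. Take the least $m\geq2$ with $(K/2)^m\geq10\tau^{1/4}$. Then $K^m\le\tau^4$, and every word $w$ of length $m$ is small. Since $c_{uw}\le K^mc_u$, the words of length at least $m+2$ contribute at most $16\tau d^mK^{4m}$ to $\gamma'$. The shorter ones contribute at most $32(dK^4)^{m+1}$. So $\gamma'\le\tau^{26}\le\Lambda^{1/2}$, provided $N\geq52$.
\end{proof}

The next lemma bounds the failure of $\{a,b\}:=ab+ba$ to be positive.

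\begin{lem}\label{lem:accretive}
Suppose $0<\gamma<\infty$ and $\lambda>0$. Put $\beta:=\gamma/\lambda$ and $\kappa:=C\beta(1+\beta/G)^{12}$, for a suitable $C$. If $\lambda,\kappa\le\Lambda$, then $\{a+2\lambda,\,b+2\kappa\}\geq0$.
\end{lem}
\begin{proof}
Put $h_r:=A(\chi_r)^{1/4}$. The sums $\sum_{0<i<m}\bigl(\frac{m}{i(m-i)}\bigr)^4$ are bounded, and hence
\begin{equation}\label{eq:closure}
\sum_rp_rh_r^4\le\sum_{u,w}c_u^4c_w^4\,\ve(\chi(uw))^4\le C\gamma .
\end{equation}
Also $h_r^4\le C\gamma/G$ for every $r$. For a word of length at least $2$, this follows from $p_r\geq G$. For $r=mt$, it follows from $h_r^4\le L^4A^+(\chi_t)\le C(L/K)^4\gamma$.

Let $X$ and $Y$ be finite partial sums of $\sum_rp_rE(x_r)^2$ and $\sum_rp_rE(y_r)^2$. Put $\Phi:=X+\lambda$ and $\|\psi\|_\Phi:=\ip{\Phi\psi,\psi}^{1/2}$. Fix $r$, and write $y:=y_r$, $\omega:=h_r\lambda^{-1/4}$, and $\partial\Phi:=\Phi-y\Phi y^{-1}$. For $i=1,2$, the $i$-th difference of $\ve(\theta)^4$ with step $\theta'$ is at most $C\ve(\theta')^i(\ve(\theta)+\ve(\theta'))^{4-i}$ in modulus. So H\"older's inequality gives $|\partial^i\Phi|\le Ch_r^i(X^{1/4}+h_r)^{4-i}$. With $J:=C(1+\omega)^4$, this yields
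\[
|\partial^i\Phi|\le J\omega^i\Phi\quad\mbox{and}\quad y^{\pm1}\Phi y^{\mp1}\le J\Phi .
\]
We have the Leibniz rules
\[
\bar y\Phi=\Phi\bar y+(\partial\Phi)y\quad\mbox{and}\quad
\bar y^2\Phi=\Phi\bar y^2+2(\partial\Phi)y\bar y+(\partial^2\Phi)y^2 .
\]
Put $n_i:=\|\bar y^i\psi\|_\Phi$. Together with $\bar y^*=-y^{-1}\bar y$, the two rules give
\begin{align*}
n_1^2&\le J^2n_0(n_2+\omega n_1),\\
\mathrm{Re}\ip{\Phi\psi,E(y)^2\psi}=\mathrm{Re}\ip{\bar y^2\Phi\psi,\bar y^2\psi}
&\geq n_2^2-J^2(2\omega n_1+\omega^2n_0)n_2 .
\end{align*}
The first line implies $n_1\le J(n_0n_2)^{1/2}+J^2\omega n_0$. By Young's inequality, the second line is then at least $-CJ^{12}\omega^4n_0^2$. Summing over $r$ with the weights $p_r$, and using \eqref{eq:closure} and $\omega^4\le C\beta/G$, we obtain
\[
\{X+\lambda,\,Y+\kappa\}\geq0 .
\]

This says that $Y+\kappa$ is accretive for the norm $\|\cdot\|_\Phi$. Hence the operator $e^{-Y/\Lambda}$ has norm at most $e^{\kappa/\Lambda}\le1+2\kappa/\Lambda$ with respect to $\|\cdot\|_\Phi$. It follows that $\{X+\lambda,f_\Lambda(Y)+2\kappa\}\geq0$. The same argument with the roles exchanged gives $\{f_\Lambda(X)+2\lambda,f_\Lambda(Y)+2\kappa\}\geq0$. Finally, $f_\Lambda(X)\to a$ and $f_\Lambda(Y)\to b$ strongly as the partial sums increase.
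\end{proof}

\begin{prop}\label{prop:local}
If $\gamma<\Lambda^{9/10}$, then $T\geq-C(a+c)$. If $\gamma\geq\Lambda^{9/10}$, then $T\geq\tau c/C$.
\end{prop}
\begin{proof}
If $\gamma=0$, then $a$ and $b$ commute and $T\geq0$. Suppose $0<\gamma\le\Lambda\log\Lambda$, and take $\lambda=c/8$ in Lemma~\ref{lem:accretive}. Then $\beta\le8(1+\gamma/\Lambda)\le16\log\Lambda$. If $\Lambda\le K^N$, then $\log\Lambda=o(G)$ and $\kappa\le C\log\Lambda$. Otherwise $\kappa\le C(\log\Lambda)^{13}$. In both cases $\kappa=o(\tau)$ as $K\to\infty$, uniformly in $\Lambda\geq\Lambda_0$. The lemma gives
\[
T\geq\frac c2(a+b)-4\kappa a-\kappa c .
\]
If $\gamma<\Lambda^{9/10}$, then $\kappa\le C$ and we are done. If $\gamma\geq\Lambda^{9/10}$, then $c\geq\tau$, and $a+b\geq10^{-4}\tau/2$ by Lemma~\ref{lem:uncertainty}. So we are done again.

Suppose $\Lambda\log\Lambda<\gamma\le\infty$. Then $c\geq\Lambda-1$, and so
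\[
T+2\Lambda\geq T_0:=(a+b)^2+a(\Lambda-a)+b(\Lambda-b).
\]
The three terms of $T_0$ are positive. If a unit vector satisfies $\ip{T_0\psi,\psi}\le\delta\Lambda\tau$, then $\ip{a\psi,\psi}\le\|(a+b)\psi\|\le\sqrt\delta\Lambda$. Hence
\[
\|\IP_{A_x>\tau}\psi\|^2\le\|\IP_{a>\Lambda/2}\psi\|^2+\|\IP_{\tau/2<a\le\Lambda/2}\psi\|^2\le2\sqrt\delta+4\delta,
\]
and likewise for $A_y$. By Lemma~\ref{lem:uncertainty}, we must have $T_0\geq10^{-10}\Lambda\tau$. Since $\tau$ is large, this finishes the proof.
\end{proof}

\begin{thm}\label{thm:smooth}
For every large integer $K$ and every vector $v$, there is a vector $u$ such that
\[
\|v-u\|^2+\sum_{i\neq j}\int A\,d\nu_u^{i,j}\le CK^2(\log K)^{3/2}\|Dv\|^2 .
\]
\end{thm}
\begin{proof}
Let $a_{i,j}$ be the function $f_\Lambda\circ A$ applied to $e_{i,j}(\cR)$, and put $\cE_\Lambda:=\sum a_{i,j}$. Put $\delta_\Lambda:=\tau_\Lambda^{-1}+\Lambda^{-1/10}$. By \eqref{eq:f}, the increment $f_{2\Lambda}(\gamma)-f_\Lambda(\gamma)$ is at most $c$, and it is at most $\Lambda^{-1/10}c$ if $\gamma<\Lambda^{9/10}$. By Proposition~\ref{prop:local}, it is therefore at most $C\delta_\Lambda(T+C(a+c))$ in all cases. Summing over the triples of indices and using $(\heartsuit)$, we obtain
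\[\tag{$\spadesuit$}
\cE_{2\Lambda}-\cE_\Lambda\le C\delta_\Lambda(\cE_\Lambda^2+\cE_\Lambda).
\]

Let $F_\Lambda$ be the minimum in \eqref{eq:var} for $H=\cE_\Lambda$, attained at $u_\Lambda$. Applying $(\spadesuit)$ to $u_\Lambda$ gives $F_{2\Lambda}\le(1+C\delta_\Lambda)F_\Lambda$. The sum of $\delta_\Lambda$ over $\Lambda=2^m\Lambda_0$ is at most $C+C(\log K)/G\le C$. Hence $F_\Lambda\le CF_{\Lambda_0}$ for all these $\Lambda$. Let $u$ be a weak limit point of the $u_\Lambda$. By weak lower semicontinuity and monotone convergence, the left hand side of the asserted inequality is at most $CF_{\Lambda_0}$.

It remains to estimate $F_{\Lambda_0}\le\ip{\cE_{\Lambda_0}v,v}$. If $16^m\geq2d$, then $A\le A^+\le C16^{-m}$ on $U_{2^mK}$. So Proposition~\ref{prop:pingpong} gives
\[
\ip{\cE_{\Lambda_0}v,v}\le\Lambda_0\sum_{i\neq j}\int\min\{1,A\}\,d\nu_v^{i,j}
\le C\Lambda_0\sum_{m\geq0}16^{-m}4^mK^2\|Dv\|^2 .\qedhere
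\]
\end{proof}

\section{Elementary commutators}\label{sec:comm}

We compute in $\EL_n(\cR^1)$, where $\cR^1$ is the unitization. A \emph{monomial} is an element $\pm w$, where the word $w$ may now be empty. The \emph{basic elements} are
\[
e_{i,j}(a)\quad\mbox{and}\quad y_{i,j}(a,b):=[e_{i,j}(a),e_{j,i}(b)]
\]
for monomials $a$ and $b$. Their \emph{levels} are defined to be, respectively,
\[
|a|\quad\mbox{and}\quad\max\{|a|,|b|\}+\min\{|a|,|b|,1\}.
\]
Note that $y_{i,j}(a,b)^{-1}=y_{j,i}(b,a)$. Conjugating $e_{1,2}(a_1a_2)=[e_{1,3}(a_1),e_{3,2}(a_2)]$ gives
\begin{equation}\label{eq:tits}
{}^{e_{2,1}(b)}e_{1,2}(a_1a_2)=\bigl[\,e_{2,3}(ba_1)e_{1,3}(a_1),\ e_{3,2}(a_2)e_{3,1}(-a_2b)\,\bigr],
\end{equation}
and this commutator commutes with both of its entries. In particular, the basic elements of level at least $2$ belong to $\Ga$.

\begin{lem}\label{lem:basic}
Let $f$ be a basic element of level at least $l$, and let $s\in S_0$. Then $[s,f]$ is a product of at most $C$ basic elements of level at least $l+1$.
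\end{lem}
\begin{proof}
Let $x$ be an elementary matrix with a monomial entry $c$. We show that $[x,f]$ is a bounded product of basic elements of level at least $l+\min\{|c|,1\}$.

(i) Let $f$ be an elementary matrix. Then $[x,f]$ is either trivial or a single basic element of the required level.

(ii) Let $f=y_{1,2}(a,b)$, and suppose the pair of indices of $x$ is not $\{1,2\}$. The matrix $f$ agrees with the identity outside the block
\[
\begin{bmatrix}1+ab+abab&-aba\\ bab&1-ba\end{bmatrix},
\]
and $f^{-1}$ has a similar form. So $[x,f]$ is a product of at most three elementary matrices with monomial entries of length at least $|a|+|b|+|c|$.

(iii) Let $f=y_{1,2}(-a,b)$, and suppose the pair of indices of $x$ is $\{1,2\}$. Put $p:=e_{1,3}(a)$, $p':=e_{2,3}(ba)$, $q:=e_{3,2}(1)$, and $q':=e_{3,1}(-b)$. By \eqref{eq:tits},
\[
f=e_{1,2}(-a)\,[p'p,qq']
=e_{1,3}(-aba)\cdot{}^{p'q}y_{1,3}(a,-b)\cdot y_{2,3}(ba,1)\cdot{}^{q}e_{2,1}(-bab).
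\]
Carry out the conjugations by means of (i) and (ii). This writes $f$ as a bounded product $f_1\cdots f_m$ of basic elements of level at least $l$, none of which is a $y_{1,2}$ or a $y_{2,1}$. So (i) or (ii) applies to each $[x,f_i]$, and ${}^xf=\prod_i[x,f_i]f_i$ is a bounded product of basic elements of level at least $l$.

We now know in all three cases that conjugation by $x$ turns a basic element into a bounded product of basic elements of no smaller level. The same then holds for conjugation by any basic element. The identity $[x,gh]=[x,g]\cdot{}^g[x,h]$, applied to $f_1\cdots f_m$, completes case (iii).
\end{proof}

We define finite lists $\cC_l$ in $\Ga$, with repetitions, as follows. Put $\cC_1:=S_0$. For each $s\in S_0$ and each entry $f$ of $\cC_l$, factor $[s,f]$ as in the lemma, and let $\cC_{l+1}$ be the list of all the factors. Thus $\cC_l$ has at most $C^l$ entries, each of level at least $l$.

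The subgroups $\Ga'_j:=\langle\cC_l:l\geq j\rangle$ are normal and satisfy $[\Ga,\Ga'_j]\subset\Ga'_{j+1}$. Hence
\begin{equation}\label{eq:lcs}
\Ga_j\subset\langle\cC_l:l\geq j\rangle .
\end{equation}
Put $N_l(v):=(\sum_{f\in\cC_l}\|\bar fv\|^2)^{1/2}$. Since $\bar fs^{-1}=s^{-1}(1-[s,f]f)$, there is $C_0\geq1$ such that
\begin{equation}\label{eq:shift}
N_l(sv)\le N_l(v)+C_0N_{l+1}(v)\quad\mbox{for all }l\mbox{ and }s\in S_0 .
\end{equation}

\begin{prop}\label{prop:lip}
There is $K_0$ such that, for every integer $K\geq K_0$ and every vector $v$, there is a vector $u$ with
\[
\|v-u\|\le CK(\log K)^{3/4}\|Dv\|\quad\mbox{and}\quad N_l(u)\le K^2(C/K)^l\|v\|\ \mbox{ for }l\geq5 .
\]
\end{prop}
\begin{proof}
Let $\|v\|=1$. If the right hand side in Theorem~\ref{thm:smooth} exceeds $1$, take $u=0$. Otherwise take the vector $u$ given there. For $|w|\geq2$ it satisfies
\[
\|E(e_{i,j}(w))u\|\le c_w^{-2}\le(2/K)^{2|w|}.
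\]
For commuting $g$ and $h$, one has $\|E(gh)u\|\le2\|E(g)u\|+2\|E(h)u\|$. Given a monomial $a$ with $|a|\geq4$, write $a=a_1a_2$ with $|a_i|\geq(|a|-1)/2$. Theorem~\ref{thm:bz}, applied to \eqref{eq:tits}, gives
\[
\|u-{}^{e_{2,1}(b)}e_{1,2}(a)u\|\le16(2/K)^{|a|-1}
\]
for every monomial $b$, and also for $b=0$. A basic element $f$ of level at least $l\geq5$ is a product of at most two such conjugates with $|a|\geq l-1$, up to a permutation of the indices. So $\|\bar fu\|\le32(2/K)^{l-2}$.
\end{proof}

\section{Long commutators and the bottom of the spectrum}\label{sec:agmon}

Proposition~\ref{prop:lip} only says that a vector in $\ran\IP_\mu$ is near a regular vector. We now show that it is itself regular. The logarithmic loss in that proposition does no harm here, because its exponent is less than $1$.

\begin{thm}\label{thm:agmon}
For every $j$ and $g\in\Ga_j$, one has $\|\bar g\,\IP_\mu\|=O(\mu^{j-4})$ as $\mu\to0$.
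\end{thm}
\begin{proof}
By \eqref{eq:lcs}, we may assume $j\geq5$ and $g\in\cC_j$. Fix a small $\mu>0$. For $k\geq0$, define bounded operators
\[
H_k:=\mu^6\sum_{l\geq j}\Bigl(\frac{k^l}{l!}\Bigr)^2\sum_{f\in\cC_l}E(f)
\quad\mbox{and}\quad Q_k:=H_k(1+H_k)^{-1}.
\]
Both increase with $k$. We first record two properties of them.

\emph{Conjugation shifts $k$ by a bounded amount.} By \eqref{eq:shift}, for $s\in S_0$ one has
\[
N_l(sv)^2\le(1+\theta_l)N_l(v)^2+(1+\theta_l^{-1})C_0^2N_{l+1}(v)^2,
\]
where we choose $\theta_l:=C_0(l+1)/k$. In the resulting bound for $\ip{H_ksv,sv}$, the coefficient of $\mu^6(k^l/l!)^2N_l(v)^2$ is at most
\[
(1+C_0l/k)^2+C_0/k\le(1+2C_0/k)^{2l}.
\]
Hence $s^{-1}H_ks\le H_{k+2C_0}$. So there is a constant $k_0\geq1$ such that $Q_{k-k_0}\le s^{-1}Q_ks\le Q_{k+k_0}$ for all $s\in S$ and $k\geq k_0$. For such $s$ and $k$, put
\[
R_k:=\frac1k\int_k^{2k}Q_t\,dt\quad\mbox{and}\quad B_{k,s}:=s^{-1}R_ks-R_k .
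\]
Then $Q_k\le R_k\le Q_{2k}$ and $\pm B_{k,s}\le(k_0/k)Q_{3k}$. Thus
\begin{equation}\label{eq:B}
\bar sR_k=R_k\bar s+sB_{k,s},\qquad
|\ip{B_{k,s}v,w}|\le\frac{k_0}k\|Q_{3k}^{1/2}v\|\,\|Q_{3k}^{1/2}w\| .
\end{equation}

\emph{A Hardy inequality.} There is $\eta=\eta(\mu)$, tending to $0$ with $\mu$, such that
\begin{equation}\label{eq:hardy}
\|Q_k^{1/2}w\|\le\eta\,(k\|Dw\|+\|w\|)\quad\mbox{for all }w\mbox{ and }k\le1/\mu .
\end{equation}
Indeed, by \eqref{eq:var} the left hand side is at most $\|w-u\|+\|H_k^{1/2}u\|$ for any $u$. Put $\ell:=|\log\mu|^{4/5}$ and $K:=\lfloor k/\ell\rfloor$. If $K<K_0$, take $u=w$ and use $\|H_k^{1/2}\|\le\mu^3e^{Ck}$. Otherwise take $u$ from Proposition~\ref{prop:lip}. Then
\[
\|w-u\|\le Ck|\log\mu|^{-1/20}\|Dw\|,\qquad
\|H_k^{1/2}u\|\le\mu^3K^2e^{Ck/K}\|w\|\le\mu e^{C\ell}\|w\| .
\]
This proves \eqref{eq:hardy}.

Now put
\[
a(k):=\|Q_k^{1/2}\IP_\mu\|\le1\quad\mbox{and}\quad b(k):=k\max_{s\in S}\|Q_k^{1/2}\bar s\,\IP_\mu\|\le2k\mu .
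\]
Let $v\in\ran\IP_\mu$ be a unit vector and let $k_0\le k\le1/\mu$. By \eqref{eq:B} and $s^{-1}\bar s=-\bar s^*$,
\[
\sum_{s\in S}\ip{R_k\bar sv,\bar sv}=2\ip{R_kv,\Delta v}+\sum_{s\in S}\ip{B_{k,s}v,\bar s^*v}.
\]
The vector $\Delta v$ lies in $\ran\IP_\mu$ and has norm at most $\mu^2$. Hence
\begin{equation}\label{eq:rec1}
b(k)^2\le2a(2k)^2+Ca(3k)b(3k).
\end{equation}

Next, put $M:=2^j$. For $t\geq Mk$ one has $H_k\le M^{-2j}H_t$, and so
\[
\|Q_k^{1/2}(1-Q_t)v\|\le M^{-j}\|H_t^{1/2}(1+H_t)^{-1}v\|\le M^{-j}a(t).
\]
Thus $w:=R_{Mk}v$ satisfies $\|Q_k^{1/2}(v-w)\|\le M^{-j}a(2Mk)$. It also satisfies $\|w\|\le a(2Mk)$ and, by \eqref{eq:B}, $k\|\bar sw\|\le b(2Mk)+k_0a(3Mk)$. Applying \eqref{eq:hardy} to $w$, we obtain
\begin{equation}\label{eq:rec2}
a(k)\le M^{-j}a(2Mk)+C\eta\,(a(3Mk)+b(2Mk)).
\end{equation}

Let $\alpha$ and $\beta$ be the suprema over $k\geq k_0$ of $a(k)/(k\mu)^{j-1}$ and $b(k)/(k\mu)^{j-1}$. They are finite, and both ratios are at most $2$ for $k\geq1/\mu$. So \eqref{eq:rec1} and \eqref{eq:rec2} give
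\[
\beta\le C_j(1+\alpha)\quad\mbox{and}\quad\alpha\le2+\tfrac12\alpha+C_j\eta\,(\alpha+\beta),
\]
with $C_j$ independent of $\mu$. Hence $\alpha\le5$ for small $\mu$. Finally, let $u$ be the minimizer in \eqref{eq:var} for $H=H_{k_0}$. Then
\[
\|\bar gv\|\le2\|v-u\|+\|\bar gu\|\le(2+j!\,\mu^{-3})\,a(k_0)=O(\mu^{j-4}).\qedhere
\]
\end{proof}

\section{Augmentation powers and dilations}\label{sec:aug}

In this section $\Ga=\langle S\rangle$ is any finitely generated group. We write $I^l:=I^l[\Ga]$, and norms are taken in the universal representation. For an operator $\xi$, put
\[
\ord\xi:=\sup\{p:\|\xi\,\IP_\mu\|=O(\mu^p)\mbox{ as }\mu\to0\}.
\]
The order of a set of operators is the infimum of the orders of its elements.

\begin{prop}\label{prop:ord}
Suppose there is $c$ such that $\ord\bar g\geq j-c$ for all $j$ and $g\in\Ga_j$. Then $\ord I^l\geq l$ for all $l$.
\end{prop}
\begin{proof}
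Let $J_j$ be the left ideal generated by $\{\bar g:g\in\Ga_j\}$. It is a two-sided $*$-ideal, and $J_1=I$. The identity $1-[g,h]=(\bar h\bar g-\bar g\bar h)g^{-1}h^{-1}$ gives
\begin{equation}\label{eq:ideals}
J_iJ_j\subset J_jJ_i+J_{i+j}\quad\mbox{and}\quad J_j\subset IJ_{j-1}+J_{j-1}I .
\end{equation}
It also gives, for $z\in\Ga_j$,
\begin{equation}\label{eq:commDelta}
\Delta\bar z-\bar z\Delta\in IJ_{j+1}+J_{j+1}I\subset IJ_{j+1}+J_{j+2}.
\end{equation}

Put $d_j:=\max\{0,j-\ord J_j\}$. This is a bounded sequence with $d_1=0$. We claim that it vanishes. For $z\in\Ga_j$ and $v\in\ran\IP_\mu$, write
\[
\|D\bar zv\|^2=\ip{\bar z\Delta v,\bar zv}+\ip{(\Delta\bar z-\bar z\Delta)v,\bar zv}.
\]
For $\eta\in I$ and $\xi\in J_{j+1}$, one has $|\ip{\eta\xi v,\bar zv}|\le C_\eta\|\xi v\|\,\|D\bar zv\|$. So \eqref{eq:commDelta} yields
\begin{equation}\label{eq:cacc}
\ord(IJ_j+J_{j+1})\geq j+1-d'_j,\qquad d'_j:=\max\{d_j,\,d_{j+1},\,\tfrac12(d_j+d_{j+2})\}.
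\end{equation}
On the other hand, for $j\geq2$, \eqref{eq:ideals} shows
\[
\bar z^*\bar z\in(IJ_j)^*J_{j-1}+J_{j-1}(IJ_j+J_{j+1})+J_{2j-1}I .
\]
Compressing this by $\IP_\mu$, we obtain
\[
2d_j\le\max\{d_{j-1}+d'_j,\ d_{2j-1}\}.
\]
Suppose the sequence is not zero. For small $\delta>0$, the maximum of $d_j-\delta(j-1)$ is then positive. Let $j\geq2$ be the first index where it is attained. Then $d_{j-1}<d_j-\delta$, $d'_j\le d_j+\delta$, and $d_{2j-1}\le d_j+\delta(j-1)<2d_j$. This contradicts the last display and proves the claim.

We now show by induction on $r$ that $\ord(I^rJ_j)\geq r+j$ for all $j$. The cases $r=0,1$ are the claim and \eqref{eq:cacc}. Assume the assertion up to $r\geq1$, and let $z\in\Ga_j$. The element $\Delta^{r-1}$ is a finite sum of terms $\eta^*\eta$ with $\eta\in I^{r-1}$. So the induction hypothesis and \eqref{eq:commDelta} show that
\[
D^{r+1}\bar z=D^{r-1}\bar z\Delta+D^{r-1}(\Delta\bar z-\bar z\Delta)
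\]
has order at least $r+1+j$. Every $\eta\in I^{r+1}=I^rJ_1$ has order at least $r+1$. A dyadic decomposition of the spectrum of $D$ therefore gives, for every $0<\delta<1$,
\[
\|\eta w\|\le C_{\eta,\delta}\|D^{(r+1)(1-\delta)}w\|\le C_{\eta,\delta}\|D^{r+1}w\|^{1-\delta}\|w\|^\delta .
\]
Taking $w=\bar zv$ and letting $\delta\to0$, we obtain $\ord(\eta\bar z)\geq r+1+j$. These elements span $I^{r+1}J_j$, and the induction is complete.
\end{proof}

The proposition still allows a loss of $\mu^{-o(1)}$. We remove it by rescaling. We say $\Ga$ \emph{has dilations} if there is a finite symmetric generating subset $S_0$ such that, for every integer $K\geq1$, the map $s\mapsto s^K$ on $S_0$ extends to an endomorphism $\phi_K$ of $\Ga$.

\begin{thm}\label{thm:dilation}
If $\Ga$ has dilations and $\ord I^l\geq l$ for all $l$, then $\xi^*\xi\ll\Delta^l$ for all $l\geq1$ and $\xi\in I^l$.
\end{thm}
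\begin{proof}
Here constants may depend on $\xi$. Put $|w|_m:=\max\|\bar s_1\cdots\bar s_mw\|$, where $s_i\in S_0$. We claim that
\begin{equation}\label{eq:taylor}
\|(K^{-l}\phi_K(\xi)-\xi)w\|\le CK|w|_{l+1}\quad\mbox{for }\xi\in I^l .
\end{equation}
A word $s_1\cdots s_L=\prod_i(1-\bar s_i)$ equals the part of degree at most $l$ of its formal expansion in the $\bar s_i$, plus the remainder
\[
(-1)^{l+1}\sum_{i_0<\cdots<i_l}s_1\cdots s_{i_0-1}\,\bar s_{i_0}\cdots\bar s_{i_l}.
\]
Applied to $w$, the remainder has norm at most $L^{l+1}|w|_{l+1}$. By linearity, we may assume that $\xi$ is a product of $m\geq l$ factors $\bar s$. Then $\phi_K(\xi)$ is a signed sum of $2^m$ words of length at most $mK$. Their parts of degree at most $l$ add up to $K^l\xi$ if $m=l$, and to $0$ if $m>l$. This proves \eqref{eq:taylor}.

We next show that $h(t):=t^{l/2}\|\xi e^{-t\Delta}\|$ is bounded. By the hypothesis and a dyadic decomposition,
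\begin{equation}\label{eq:lossy}
\|\eta e^{-t\Delta}\|\le t^{-m/2+o(1)}\quad\mbox{for }\eta\in I^m,\mbox{ as }t\to\infty .
\end{equation}
For large $t$, put $K:=\lfloor t^{1/4}\rfloor$, $t_0:=t^{3/4}$, $\Delta':=K^{-2}\phi_K(\Delta)$, and $\xi':=K^{-l}\phi_K(\xi)$. Since $\phi_K$ is contractive on the full group $\cst$-algebra,
\[
\|\xi'e^{-(t-t_0)\Delta'}\|\le(t-t_0)^{-l/2}h(t'),\qquad t':=(t-t_0)/K^2\le2\sqrt t .
\]
Consider
\[
Z:=e^{-t\Delta}-e^{-(t-t_0)\Delta'}e^{-t_0\Delta}
=\int_{t_0}^te^{-(t-\sigma)\Delta'}(\Delta'-\Delta)e^{-\sigma\Delta}\,d\sigma .
\]
By \eqref{eq:taylor} for $\Delta\in I^2$ and by \eqref{eq:lossy}, one has $\|Z\|\le Kt_0^{-1/2+o(1)}\le t^{-1/8+o(1)}$.

Moreover $\|\xi'^*\xi'Z\|\le t^{-l+o(1)}$. For the first term of $Z$, this follows from \eqref{eq:taylor} for $\xi^*\xi\in I^{2l}$ and from \eqref{eq:lossy}. For the second, it follows from the contractivity of $\phi_K$ and \eqref{eq:lossy} at time $t'$. Hence
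\[
\|\xi'Z\|\le(\|Z\|\,\|\xi'^*\xi'Z\|)^{1/2}\le t^{-l/2-1/16+o(1)}.
\]
Also $\|(\xi-\xi')e^{-t\Delta}\|\le t^{-l/2-1/4+o(1)}$. Since
\[
\xi e^{-t\Delta}=\xi'e^{-(t-t_0)\Delta'}e^{-t_0\Delta}+\xi'Z+(\xi-\xi')e^{-t\Delta},
\]
we conclude that $1+h(t)\le(1+t^{-1/20})(1+h(t'))$ for all large $t$. Iterating this shows that $h$ is bounded. Thus $\|\xi\,\IP_\mu\|\le C\mu^l$ for every $l$ and $\xi\in I^l$.

Finally, let $\Pi_m:=\IP_{2^{-m}}-\IP_{2^{-m-1}}$ for $m\in\IZ$. Applying the last estimate to $\xi^*\in I^l$ and to $\Delta\xi\in I^{l+2}$, we obtain
\[
\|\Pi_{m'}\xi\,\Pi_m\|\le C\min\{2^{-m'l},\,4^{m'}2^{-m(l+2)}\}\le C2^{-|m-m'|}2^{-ml}.
\]
Both $\xi$ and $\xi^*$ vanish on $\ker D$. So the Schur test gives $\|\xi v\|\le C\|D^lv\|$.
\end{proof}

Free nilpotent groups have dilations and trivially satisfy the hypothesis of Proposition~\ref{prop:ord}. So this section also gives a direct proof of $\xi^*\xi\ll\Delta^l$ for finitely generated nilpotent groups. The case $l=2$ is suggested in \cite[Section 6]{oz}; compare \cite{alex,dungey}.

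\section{Proof of Main Theorem, Postlude}\label{sec:postlude}

Let $\cR$ be the free rng and $\Ga=\EL_n(\cR)$. By Theorem~\ref{thm:agmon}, the hypothesis of Proposition~\ref{prop:ord} holds with $c=4$. The rng endomorphisms $t_r\mapsto Kt_r$ induce dilations of $\Ga$. Hence Theorem~\ref{thm:dilation} applies, and Main Theorem follows. \qed

\begin{proof}[Proof of Corollary~\ref{cor:oz}]
Each $e_{i,j}(t_rt_s)$ is a commutator, so $1-e_{i,j}(t_rt_s)\in I^2[\Ga]$. Main Theorem for the free rng gives the inequality, and it passes to all quotients. This supplies the finitely many values $3\le n<n_0$ that are not covered by \cite{oz}.

As explained in \cite[Section 6]{oz}, a harmonic $1$-cocycle corresponds to a positive functional $\vp$ on $I[\Ga]$ with $\vp(\Delta^2)=0$. Such a functional is non-negative on the elements that are positive in the $\cst$-order, and the cocycle is a homomorphism if $\vp(\xi^*\xi)=0$ for all $\xi\in I^2[\Ga]$. The latter follows from $\xi^*\xi\ll\Delta^2$.
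\end{proof}

The last implication cannot be reversed. The lamplighter group $(\IZ/2\IZ)\wr\IZ$ has property $\mathrm{H}_{\mathrm{T}}$ (\cite{shalom:hfd}), and its lamp generator $g$ satisfies $\bar g=\frac12\bar g^2\in I^2$. Let $\IZ$ act on $\ell_2(\IZ/m\IZ)$ by the shift, and let $g$ change the sign of the coordinate at $0$. For the standard generators, solve $\Delta v=(1,\ldots,1)$. Summing the coordinates gives $2v_0=m$. So $\|\bar gv\|=m$, while $\|\Delta v\|=\sqrt m$.

\section{Kazhdan constants and property $(\tau)$}\label{sec:tau}

Recall that the Kazhdan constant is the infimum of $\max_{s\in S_0}\|v-sv\|$ over the unit vectors $v$ in the unitary representations without non-zero invariant vectors. In this section $S=S_0$, so that all constants depend only on $n$ and $d$.

\begin{proof}[Proof of Corollary~\ref{cor:tau}]
In both cases $\cS=\cS^2$. Take a representation of $\EL_n(\cS)$ without non-zero invariant vectors. Let $a_{i,j}$ be the projection onto the orthogonal complement of the $e_{i,j}(\cS)$-invariant vectors, and put $\Theta:=\sum a_{i,j}$.

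Consider a summand of $(\heartsuit)$ with central character $\chi$. If $\chi=0$, then $a_{i,j}$ and $a_{j,k}$ commute and the summand is positive. If $\chi\neq0$, then $a_{i,k}=1$ and the summand equals $(a_{i,j}+a_{j,k})^2$. In that case $\ve(\chi(rr'))\geq1$ for some $r,r'\in\cS$. Writing $e_{i,k}(rr')$ as a commutator gives $\|\psi\|\le4\|a_{i,j}\psi\|+4\|a_{j,k}\psi\|$, and so $a_{i,j}+a_{j,k}\geq2^{-5}$. Hence $\Theta^2\geq2^{-10}\Theta$. Since $\Theta$ is injective, $\Theta\geq2^{-10}$.

Suppose no non-zero element of $U_K$ factors through $\cS$. Then Proposition~\ref{prop:pingpong} gives $\Theta\le CK^2\Delta$, and so $\kappa\geq1/(CK)$. Let therefore $\chi\in U_K$ factor through $\cS$. Since $\cS=\cS^m$ for all $m$, it suffices to show that $\chi$ vanishes on all long words.

If $\cS$ is finite, this is clear for $K=32$, because $\chi$ takes finitely many values. This proves (1).

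For (2), note that $\rho>0$, because $1\in\cS$ is a polynomial in the $t_r$ without constant term. Let $K\geq32$ be the least integer with $1/K<\rho$. Let $f_1,\ldots,f_p$ generate the kernel of the unital homomorphism $\IZ[t_1,\ldots,t_d]\to\cS$. Consider the Banach algebra of commutative power series $\sum\lambda_ww$ with $\sum|\lambda_w|K^{-|w|}<\infty$. Its Gelfand spectrum is the closed polydisc of radius $1/K$, where the $f_i$ have no common zero. So $1=\sum_ig_if_i$ for some $g_i$ in this algebra.

Lift each $\chi(w)$ to $\tilde\chi(w)\in[-K^{-|w|},K^{-|w|}]$ and put $\tilde\chi(1):=0$. This defines a bounded linear functional. The numbers $\tilde\chi(f_iw)$ are integers for $|w|\geq1$, and they tend to $0$ as $|w|\to\infty$. So they vanish for all long $w$. For such $w$ we obtain $\tilde\chi(w)=\sum_i\tilde\chi(g_if_iw)=0$. This proves the lower bound.

For the upper bound we may assume $\rho<1$. Choose $\vp\colon\cS\to\IC$ with $\max_r|\vp(t_r)|\le2\rho$, and let $\EL_n(\cS)$ act on $L^2(\SL_n(\IC))$ through $\vp$. There is no non-zero invariant vector, because the image contains $\SL_n(\IZ)$. A fixed smooth compactly supported unit vector is moved by at most $C\rho$ by each generator.
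\end{proof}

\begin{thebibliography}{KKN}

\bibitem[Ag]{agmon} S. Agmon; \emph{Lectures on exponential decay of solutions of second-order elliptic equations.} Mathematical Notes 29, Princeton University Press, 1982.

\bibitem[Al]{alex} G. K. Alexopoulos; Random walks on discrete groups of polynomial volume growth. \emph{Ann. Probab.} \textbf{30} (2002), 723--801.

\bibitem[BZ]{bz} F. P. Boca and A. Zaharescu; Norm estimates of almost Mathieu operators. \emph{J. Funct. Anal.} \textbf{220} (2005), 76--96.

\bibitem[Bu]{burger} M. Burger; Kazhdan constants for $\SL(3,\IZ)$. \emph{J. Reine Angew. Math.} \textbf{413} (1991), 36--67.

\bibitem[Da]{davies} E. B. Davies; Uniformly elliptic operators with measurable coefficients. \emph{J. Funct. Anal.} \textbf{132} (1995), 141--169.

\bibitem[Du]{dungey} N. Dungey; Riesz transforms on a discrete group of polynomial growth. \emph{Bull. London Math. Soc.} \textbf{36} (2004), 833--840.

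\bibitem[EJ]{ej} M. Ershov and A. Jaikin-Zapirain; Property (T) for noncommutative universal lattices. \emph{Invent. Math.} \textbf{179} (2010), 303--347.

\bibitem[KKN]{kkn} M. Kaluba, D. Kielak, and P. W. Nowak; On property (T) for $\mathrm{Aut}(F_n)$ and $\SL_n(\IZ)$. \emph{Ann. of Math. (2)} \textbf{193} (2021), 539--562.

\bibitem[Ka]{kassabov} M. Kassabov; Universal lattices and unbounded rank expanders. \emph{Invent. Math.} \textbf{170} (2007), 297--326.

\bibitem[Ko]{kohn} J. J. Kohn; Pseudo-differential operators and hypoellipticity. \emph{Proc. Sympos. Pure Math.} \textbf{23} (1973), 61--69.

\bibitem[MN]{mn} P. Mizerka and P. W. Nowak; On order units in the augmentation ideal. arXiv:2301.07590.

\bibitem[Oz]{oz} N. Ozawa; A substitute for Kazhdan's property (T) for universal non-lattices. arXiv:2207.05272.

\bibitem[SS]{ss} R. Sauer and E. Schesler; Higher Brin--Thompson groups are Kazhdan. With an appendix by F. Fournier-Facio. arXiv:2610.09524.

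\bibitem[Sh1]{shalom:bg} Y. Shalom; Bounded generation and Kazhdan's property (T). \emph{Publ. Math. IH\'ES} \textbf{90} (1999), 145--168.

\bibitem[Sh2]{shalom:hfd} Y. Shalom; Harmonic analysis, cohomology, and the large-scale geometry of amenable groups. \emph{Acta Math.} \textbf{192} (2004), 119--185.

\bibitem[Sh3]{shalom:icm} Y. Shalom; The algebraization of Kazhdan's property (T). \emph{International Congress of Mathematicians, Vol. II}, 1283--1310, Eur. Math. Soc., 2006.

\bibitem[VZ]{vz} N. Vavilov and Z. Zhang; Commutators of relative and unrelative elementary groups, revisited. arXiv:1910.08984.

\end{thebibliography}

\end{document}
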